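\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[The index on anti-self-dual orbifolds]{A short proof of the index theorem for anti-self-dual orbifolds with cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Lock--Viaclovsky formula for the index of the anti-self-dual deformation complex on an orbifold with cyclic quotient singularities. The correction term at a singular point is identified with the constant term of a Molien series, which is then summed using only geometric series. All cyclic actions are treated at once, and no properties of Dedekind sums are needed.
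\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

On an oriented Riemannian four-manifold $(M,g)$, the splitting $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$ separates the Weyl tensor into two parts $\mathcal{W}^{\pm}$, and $g$ is \emph{anti-self-dual} when $\mathcal{W}^+$ vanishes. Deformations of such a conformal structure are governed by the elliptic complex
\begin{align}
\label{thecomplex}
\Gamma(T^*M)\overset{\mathcal{K}_g}{\longrightarrow}\Gamma(S^2_0(T^*M))\overset{\mathcal{D}}{\longrightarrow}\Gamma(S^2_0(\Lambda^2_+)),
\end{align}
in which $\mathcal{K}_g$ is the conformal Killing operator and $\mathcal{D}$ is the linearization of $\mathcal{W}^+$. We write
\begin{align*}
\Ind(M,g)=\dim H^0-\dim H^1+\dim H^2
\end{align*}
for its index. On a compact manifold this equals $\frac12(15\chi+29\tau)$, where $\chi$ and $\tau$ are the Euler characteristic and the signature \cite{KK}.

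On an orbifold, each singular point adds a correction to this formula. Let $1\le q<p$ be relatively prime. An orbifold point has \emph{type $(q,p)$} if, in an oriented chart $\RR^4=\CC^2$, its group consists of the rotations
\begin{align}
\label{action}
(z_1,z_2)\mapsto(\zeta z_1,\zeta^q z_2),\qquad \zeta^p=1.
\end{align}
The correction is expressed through the modified Euclidean algorithm. Starting from $r_0=p$ and $r_1=q$, define integers $e_i\ge2$ and $r_{i+1}$ by
\begin{align}
\label{mea}
r_{i-1}=e_ir_i-r_{i+1},\qquad 0\le r_{i+1}<r_i\qquad(1\le i\le k),
\end{align}
stopping when $r_{k+1}=0$. Then $r_k=1$, and $e_1,\dots,e_k$ are the entries of the Hirzebruch--Jung continued fraction of $p/q$. The purpose of this paper is to give a short proof of the main theorem of \cite{LV}:

\begin{theorem}[Lock--Viaclovsky]
\label{mainthm}
Suppose that the compact anti-self-dual orbifold $(M,g)$ has exactly one singular point, and that this point has type $(q,p)$. Then
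\begin{align*}
\Ind(M,g)=\frac12(15\chi_{top}+29\tau_{top})+
\begin{cases}
\displaystyle\sum_{i=1}^k4e_i-12k-2&\text{if } q\ne p-1,\\[2mm]
-4p+4&\text{if } q=p-1,
\end{cases}
\end{align*}
where $\chi_{top}$ and $\tau_{top}$ are the Euler characteristic and signature of the underlying space.
\end{theorem}

\begin{remark}
The proof applies unchanged to any finite number of cyclic quotient singularities, each of which contributes its own correction term.
\end{remark}

\subsection{Earlier work}
Viaclovsky obtained the cases $q=1$ and $q=p-1$ by computing the index on examples \cite{V}. In \cite{LV}, Kawasaki's theorem \cite{Kaw} is used to write the general correction as a trigonometric sum. After a division into cases, a formula of Eisenstein reduces this to a Dedekind sum and two sawtooth functions. Dedekind reciprocity then gives two reciprocity laws for the correction, and these are iterated along \eqref{mea}. As noted in \cite{LV}, the last stage is equivalent to a continued fraction formula for the Dedekind sum proved by Ashikaga and Ishizaka \cite{AI}; for earlier formulas of this kind see \cite{Barkan,HZ}. Non-cyclic groups were treated later in \cite{LV2}.

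We also start from Kawasaki's theorem, and from the same characters as \cite{LV}. The sum in that theorem omits the identity element of the group. We move all group elements off the unit torus and put the identity back, which does not change the constant term of the resulting Laurent series. The sum is then an average over the whole group, so it simply selects invariant monomials, and these form geometric series. This one calculation replaces the trigonometric identities, the reciprocity laws and the iteration.

The two devices involved are known. Sums over roots of unity are extracted from Molien series by Stanley \cite{Stanley} and Gessel \cite{Gessel}, and eta invariants by Degeratu \cite{Deg}; see also \cite{CCHM,DW}. The subdivision of a plane cone in Proposition~\ref{fan} is the Hirzebruch--Jung subdivision \cite[Section 2.6]{Fulton}. Adding generating functions over such a subdivision is a standard method in lattice point counting \cite{Brion}, and its connection with Dedekind sums is developed in \cite{Pom,GP,BHM}. In particular, the computation leading to \eqref{term2} below is a version of the toric proof of the continued fraction formula. Our contribution is to apply these devices to the whole correction term, by means of the identities \eqref{fdef} and \eqref{split}. No result from the papers mentioned in this paragraph is assumed.

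\subsection{Outline of paper}
In Section~\ref{orb} we state Kawasaki's theorem and express the correction through a single rational function. In Section~\ref{cyclic} we identify it with a constant term and describe the invariant monomials. The constant term is computed in Section~\ref{eval}, which completes the proof of Theorem~\ref{mainthm}.

\section{The orbifold index formula}
\label{orb}

Consider an elliptic complex $E$ whose bundles are associated to representations $E_0,E_1,\dots$ of ${\rm SO}(4)$, and whose symbol comes from an ${\rm SO}(4)$-equivariant symbol on $\RR^4$. It is convenient to write a rotation as
\begin{align*}
\gamma(z_1,z_2)=(xz_1,\,y^{-1}z_2),\qquad |x|=|y|=1,
\end{align*}
so that \eqref{action} corresponds to $(x,y)=(\zeta,\zeta^{-q})$. The quotient
\begin{align*}
\nu_E(x,y)=\frac{\sum_j(-1)^j\tr(\gamma|_{E_j})}{\det(1-\gamma|_{\RR^4})}
\end{align*}
is a rational function of $x$ and $y$. For isolated cyclic singularities, the orbifold index theorem reads as follows.

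\begin{theorem}[Kawasaki \cite{Kaw}]
\label{kawasaki}
On a compact oriented Riemannian four-orbifold $M$ with one singular point, of type $(q,p)$,
\begin{align*}
\Ind(E)=\int_M\omega_E+\frac1p\sum_{\zeta^p=1,\ \zeta\ne1}\nu_E(\zeta,\zeta^{-q}).
\end{align*}
Here $\omega_E$ is the Atiyah--Singer integrand \cite[Section 2]{AS}: it is the quadratic part of the power series $u_1u_2\,\nu_E(e^{u_1},e^{-u_2})$, with the Euler form substituted for $u_1u_2$ and the first Pontryagin form for $u_1^2+u_2^2$. If there are several singular points, there is one such sum for each.
\end{theorem}

We apply this to the complex \eqref{thecomplex}, the de Rham complex and the signature complex, and denote the three functions by $\nu_{asd}$, $\nu_{dR}$ and $\nu_{sig}$. By the de Rham and Hodge theorems for orbifolds \cite{Satake,Baily}, the last two complexes have indices $\chi_{top}$ and $\tau_{top}$.

\subsection{Characters of the bundles}
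Throughout the paper, we let
\begin{align*}
\alpha=\frac xy+\frac yx,\qquad C(x)=\frac{1+x}{1-x}=1+2x+2x^2+\cdots.
\end{align*}
We will use the expansion
\begin{align}
\label{coth}
C(e^{-s})=\coth\frac s2=\frac2s+\frac s6+O(s^3).
\end{align}

\begin{proposition}
\label{traces}
We have
\begin{align*}
\nu_{dR}=1,\qquad \nu_{sig}=-C(x)C(y),\qquad \nu_{asd}=-\tfrac12+\big(\alpha+\tfrac12\big)\nu_{sig}.
\end{align*}
\end{proposition}

\begin{proof}
Put $T=x+x^{-1}+y+y^{-1}$ and $\beta=xy+(xy)^{-1}$. The traces of $\gamma$ on $\Lambda^1$, $\Lambda^2_+$ and $\Lambda^2_-$ are $T$, $1+\alpha$ and $1+\beta$, and the denominator of $\nu_E$ is
\begin{align*}
\Delta=(2-x-x^{-1})(2-y-y^{-1})=4-2T+\alpha+\beta.
\end{align*}
The numerator of $\nu_{dR}$ is also $\Delta$. The two bundles of the signature complex are isomorphic to $\Lambda^0\oplus\Lambda^1\oplus\Lambda^2_\pm$, so the numerator of $\nu_{sig}$ is
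\begin{align*}
\alpha-\beta=-(x-x^{-1})(y-y^{-1})=-C(x)C(y)\,\Delta.
\end{align*}
Finally, $S^2_0(\Lambda^1)\cong\Lambda^2_+\otimes\Lambda^2_-$, while $S^2_0(\Lambda^2_+)$ has the eigenvalues $(x/y)^j$, $-2\le j\le2$. The numerator of $\nu_{asd}$ is therefore
\begin{align*}
T-(1+\alpha)(1+\beta)+(\alpha^2+\alpha-1)=-\tfrac12\Delta+\big(\alpha+\tfrac12\big)(\alpha-\beta).
\end{align*}
Dividing by $\Delta$ gives the result.
\end{proof}

\subsection{The correction term}
By Proposition~\ref{traces}, the combination $f=\nu_{asd}-\frac{15}2\nu_{dR}-\frac{29}2\nu_{sig}$ is
\begin{align}
\label{fdef}
f(x,y)=-8+(14-\alpha)\,C(x)C(y).
\end{align}

\begin{proposition}
\label{correction}
We have $\Ind(M,g)=\frac12(15\chi_{top}+29\tau_{top})+N(q,p)$, where
\begin{align*}
N(q,p)=\frac1p\sum_{\zeta^p=1,\ \zeta\ne1}f(\zeta,\zeta^{-q}).
\end{align*}
\end{proposition}

\begin{proof}
Take the same combination of the three formulas given by Theorem~\ref{kawasaki}. We need only check that the integrands cancel. By \eqref{coth}, up to terms of degree at least four,
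\begin{align*}
u_1u_2\,f(e^{u_1},e^{-u_2})=-8u_1u_2-\big(12-(u_1+u_2)^2\big)\Big(4+\frac{u_1^2+u_2^2}3\Big).
\end{align*}
The quadratic part is $-8u_1u_2-4(u_1^2+u_2^2)+4(u_1+u_2)^2=0$.
\end{proof}

\section{Molien series for cyclic group actions}
\label{cyclic}

\subsection{The correction as a constant term}
For a rational function $h(x,y)$ whose denominator is a product of powers of $x$, $y$, $1-x$ and $1-y$, define its \emph{Molien series} by
\begin{align*}
\mathcal{M}[h](t)=\frac1p\sum_{\zeta^p=1}h(\zeta t,\zeta^{-q}t),\qquad 0<t<1.
\end{align*}
Let $\langle h\rangle$ be the constant term in the Laurent expansion of $\mathcal{M}[h](e^{-s})$ at $s=0$. This depends linearly on $h$.

\begin{proposition}
\label{constant}
We have $N(q,p)=\langle f\rangle$.
\end{proposition}

\begin{proof}
If $\zeta\ne1$, then also $\zeta^{-q}\ne1$, so the corresponding summand is regular at $s=0$, with value $f(\zeta,\zeta^{-q})$. The summand with $\zeta=1$ is
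\begin{align*}
f(e^{-s},e^{-s})=-8+12\coth^2\frac s2=\frac{48}{s^2}+O(s^2),
\end{align*}
which has no constant term.
\end{proof}

\subsection{Invariant monomials}
Let $L=\{(a,b)\in\ZZ^2: a\equiv qb \bmod p\}$. Summing over all $p$th roots of unity gives
\begin{align}
\label{select}
\mathcal{M}[x^ay^b]=
\begin{cases}
t^{a+b}&\text{if }(a,b)\in L,\\
0&\text{otherwise}.
\end{cases}
\end{align}
The series in $x$ and $y$ used below converge absolutely for $|x|=|y|=t<1$, so \eqref{select} may be applied to them term by term. Define vectors $v_0,\dots,v_{k+1}$ by
\begin{align}
\label{rec}
v_0=(p,0),\qquad v_1=(q,1),\qquad v_{i-1}+v_{i+1}=e_iv_i\quad(1\le i\le k).
\end{align}

\begin{proposition}
\label{fan}
For $0\le i\le k$, the pair $v_i,v_{i+1}$ is a basis of $L$, and the $k+1$ cones spanned by these pairs subdivide the quadrant $a,b\ge0$. Moreover, $v_{k+1}=(0,p)$ and $v_k=(1,q')$ with $0<q'<p$.
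\end{proposition}

\begin{proof}
The pair $v_0,v_1$ is a basis of $L$ with determinant $p$, and \eqref{rec} passes both properties from each pair to the next. By \eqref{mea}, $v_i=(r_i,b_i)$ for some integers $b_i$. These increase strictly from $b_0=0$, because $e_i\ge2$ gives $b_{i+1}-b_i\ge b_i-b_{i-1}$. Since $r_k=1$ and $r_{k+1}=0$, we get $b_{k+1}=\det(v_k,v_{k+1})=p$. Thus the $v_i$ lie in the quadrant and, the determinants being positive, turn counterclockwise from the first axis to the second.
\end{proof}

\section{Evaluation of $N(q,p)$}
\label{eval}

Let $\delta=1$ if $q=p-1$, and $\delta=0$ otherwise.

\begin{theorem}
\label{formula}
For all relatively prime $1\le q<p$,
\begin{align*}
N(q,p)=\sum_{i=1}^k4e_i-12k-2+2\delta.
\end{align*}
\end{theorem}

\begin{proof}
We split $f$ into a Laurent polynomial, a series supported on the quadrant, and two series supported along its edges:
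\begin{align}
\label{split}
f=(\alpha-6)+12\,C(x)C(y)+2\,\frac{y-x/y}{1-x}+2\,\frac{x-y/x}{1-y}.
\end{align}
To verify this, compare with \eqref{fdef} and multiply by $xy(1-x)(1-y)$. What remains is the polynomial identity
\begin{align*}
-(x-y)^2(1+x)(1+y)={}&(x+y)^2(1-x)(1-y)\\
&+2x(y^2-x)(1-y)+2y(x^2-y)(1-x).
\end{align*}
We now compute $\langle\,\cdot\,\rangle$ for each term of \eqref{split}. Let $n_i>0$ be the sum of the two coordinates of $v_i$, so that $n_{i-1}+n_{i+1}=e_in_i$.

For the first term, the points $\pm(1,-1)$ belong to $L$ exactly when $q=p-1$. Hence
\begin{align}
\label{term1}
\langle\alpha-6\rangle=2\delta-6.
\end{align}

For the second term, the series $C(x)C(y)$ counts the integer points of the quadrant with weight $4$ in the interior, $2$ on the edges and $1$ at the vertex. Since $v_i,v_{i+1}$ is a basis of $L$, the series $C(t^{n_i})C(t^{n_{i+1}})$ counts the points of $L$ in the $i$th cone of Proposition~\ref{fan} by the same rule. When the $k+1$ cones are added, each shared edge receives the weight $2+2=4$, as it should, and the origin is counted $k$ times too often. So by \eqref{select},
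\begin{align*}
\mathcal{M}[C(x)C(y)]=\sum_{i=0}^kC(t^{n_i})C(t^{n_{i+1}})-k.
\end{align*}
Taking constant terms with \eqref{coth}, and collecting the fractions with denominator $n_i$, we obtain
\begin{align}
\label{term2}
\begin{split}
12\,\langle C(x)C(y)\rangle&=4\sum_{i=0}^k\Big(\frac{n_{i+1}}{n_i}+\frac{n_i}{n_{i+1}}\Big)-12k\\
&=\frac{4n_1}{n_0}+\sum_{i=1}^k4e_i+\frac{4n_k}{n_{k+1}}-12k.
\end{split}
\end{align}

For the third term, write
\begin{align*}
\frac{y-x/y}{1-x}=\sum_{a\ge0}x^ay-\sum_{a\ge1}x^ay^{-1}.
\end{align*}
The exponents which lie in $L$ are $v_1+jv_0$ in the first sum and $(v_0-v_1)+jv_0$ in the second, for $j\ge0$. The Molien series is therefore $(t^{n_1}-t^{n_0-n_1})/(1-t^{n_0})$, which is regular at $t=1$ with value $1-2n_1/n_0$. The fourth term is handled in the same way, with $v_{k+1}=(0,p)$ and $v_k=(1,q')$ in place of $v_0$ and $v_1$. Thus
\begin{align}
\label{term3}
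2\Big\langle\frac{y-x/y}{1-x}\Big\rangle=2-\frac{4n_1}{n_0},\qquad
2\Big\langle\frac{x-y/x}{1-y}\Big\rangle=2-\frac{4n_k}{n_{k+1}}.
\end{align}

In the sum of \eqref{term1}, \eqref{term2} and \eqref{term3} the fractions cancel, and the theorem follows from Proposition~\ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Combine Proposition~\ref{correction} with Theorem~\ref{formula}. For $q\ne p-1$ this is the stated formula. For $q=p-1$, the algorithm \eqref{mea} gives $k=p-1$ and $e_i=2$ for all $i$, so $N(q,p)=8k-12k=-4p+4$.
\end{proof}

\subsection{Final remarks}
The proof shows where each part of the formula comes from. The terms $4e_i$ record the relations \eqref{rec}, and $-12k$ records the overcounting of the origin. The case $q=p-1$ differs from the others only because the monomials $x/y$ and $y/x$ are then invariant, that is, because the group acts trivially on $\Lambda^2_+$.

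As an example, take $(q,p)=(2,5)$. Then $(e_1,e_2)=(3,2)$, and the vectors $v_i$ are $(5,0)$, $(2,1)$, $(1,3)$, $(0,5)$. The four terms of \eqref{split} contribute $-6$, $\frac85$, $-\frac25$ and $-\frac65$, for a total of $-6=20-24-2$.

\begin{thebibliography}{CCHM26}

\bibitem[AI08]{AI}
T. Ashikaga and M. Ishizaka, \emph{Another form of the reciprocity law of Dedekind sum}, preprint, Hokkaido University EPrints Server, 2008.

\bibitem[AS68]{AS}
M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem[Bai56]{Baily}
W. L. Baily, \emph{The decomposition theorem for $V$-manifolds}, Amer. J. Math. \textbf{78} (1956), 862--888.

\bibitem[Bar77]{Barkan}
Ph. Barkan, \emph{Sur les sommes de Dedekind et les fractions continues finies}, C. R. Acad. Sci. Paris S\'er. A \textbf{284} (1977), 923--926.

\bibitem[BHM08]{BHM}
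M. Beck, C. Haase, and A. R. Matthews, \emph{Dedekind--Carlitz polynomials as lattice-point enumerators in rational polyhedra}, Math. Ann. \textbf{341} (2008), 945--961.

\bibitem[Bri88]{Brion}
M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem[CCHM26]{CCHM}
V. Chakrabhavi, M. Cveti\v{c}, J. J. Heckman, and S. Meynet, \emph{Quiver approach to symmetry theories}, arXiv:2605.30354.

\bibitem[Deg09]{Deg}
A. Degeratu, \emph{Eta-invariants from Molien series}, Q. J. Math. \textbf{60} (2009), 303--311.

\bibitem[DW16]{DW}
M. Donten-Bury and A. Weber, \emph{Equivariant Hirzebruch classes and Molien series of quotient singularities}, arXiv:1602.02436.

\bibitem[Ful93]{Fulton}
W. Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies, vol. 131, Princeton University Press, 1993.

\bibitem[GP01]{GP}
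S. Garoufalidis and J. E. Pommersheim, \emph{Values of zeta functions at negative integers, Dedekind sums and toric geometry}, J. Amer. Math. Soc. \textbf{14} (2001), 1--23.

\bibitem[Ges97]{Gessel}
I. M. Gessel, \emph{Generating functions and generalized Dedekind sums}, Electron. J. Combin. \textbf{4} (1997), no. 2, R11.

\bibitem[HZ74]{HZ}
F. Hirzebruch and D. Zagier, \emph{The Atiyah--Singer theorem and elementary number theory}, Publish or Perish, 1974.

\bibitem[Kaw81]{Kaw}
T. Kawasaki, \emph{The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. \textbf{84} (1981), 135--157.

\bibitem[KK92]{KK}
A. D. King and D. Kotschick, \emph{The deformation theory of anti-self-dual conformal structures}, Math. Ann. \textbf{294} (1992), 591--609.

\bibitem[LV12]{LV}
M. T. Lock and J. A. Viaclovsky, \emph{Anti-self-dual orbifolds with cyclic quotient singularities}, arXiv:1205.4059.

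\bibitem[LV15]{LV2}
M. T. Lock and J. A. Viaclovsky, \emph{Quotient singularities, eta invariants, and self-dual metrics}, arXiv:1501.03234.

\bibitem[Pom93]{Pom}
J. E. Pommersheim, \emph{Toric varieties, lattice points and Dedekind sums}, Math. Ann. \textbf{295} (1993), 1--24.

\bibitem[Sat56]{Satake}
I. Satake, \emph{On a generalization of the notion of manifold}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 359--363.

\bibitem[Sta79]{Stanley}
R. P. Stanley, \emph{Invariants of finite groups and their applications to combinatorics}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 475--511.

\bibitem[Via12]{V}
J. A. Viaclovsky, \emph{An index theorem on anti-self-dual orbifolds}, arXiv:1202.0578.

\end{thebibliography}

\end{document}
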